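\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pp}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\visc}{\varkappa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[One Force -- One Solution for the kicked Burgers equation]{A short proof of the One Force -- One Solution principle for the viscous Burgers equation with random kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Our first aim is a short, self-contained proof of the theorem of Bakhtin and Li on the viscous Burgers equation with random kicks on the real line: for each mean velocity there is exactly one stationary global solution, and it is a pullback attractor. The hypotheses and the basins of attraction are the original ones. The proof rests on one concentration estimate and on the observation that ratios of partition functions are almost monotone along two curved barriers. This gives the global solution and its slope at once, with no prior construction of infinite paths or stationary cocycles.

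Our second aim is to recover the thermodynamic limit for the associated directed polymers, which now becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction. The Burgers equation on the line}

This paper concerns the long-time behavior of the Burgers equation
\begin{equation}\label{eq:Burgers}
\partial_t u+u\,\partial_x u=\visc\,\partial_{xx}u+f,\qquad x\in\R,\quad \visc>0,
\end{equation}
driven by a random force $f$ that is statistically homogeneous in space and time. The mean velocity is conserved, and one expects it to be the only feature of the initial condition that is remembered. A solution started in the remote past should then converge to a limit determined by the mean velocity and the history of the force. This is the One Force -- One Solution principle (1F1S).

On the circle, the theory goes back to Sinai~\cite{Si} for positive viscosity and to E, Khanin, Mazel and Sinai~\cite{EKMS} for zero viscosity. On the line, the inviscid equation was treated in~\cite{BCK} and~\cite{Ba}. The viscous equation with kick forcing was treated by Bakhtin and Li~\cite{BL}, whose theorem we reprove here.

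The proof in~\cite{BL} adapts Newman's program~\cite{Ne} to directed polymers. It establishes a shape theorem, a rate of convergence in that theorem, straightness and tightness. Next it constructs infinite-volume polymer measures and proves their uniqueness. It then obtains limits of partition function ratios by a precompactness argument, and identifies the mean velocity through uniform integrability and the ergodic theorem.

Other methods have since been developed for related models. Janjigian and Rassoul-Agha~\cite{JR}, for lattice polymers, and Janjigian, Rassoul-Agha and Sepp\"al\"ainen~\cite{JRS}, for the KPZ equation, first construct stationary cocycles as weak limits on an extended probability space, and then compare them with partition function ratios using shape theorems. Dunlap, Graham and Ryzhik~\cite{DGR} treat white-in-time forcing by PDE methods, obtaining convergence in law on smaller basins. A continuous-time 1F1S principle is also the subject of the recent preprint~\cite{Li}, whose proofs we have not been able to consult.

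We work with the ratios directly, in three steps.
\begin{enumerate}[1.]
\item Almost surely, the free energy between any two space-time points equals its mean up to an error of order $(\text{size})^{2/3}$. The mean is exactly a parabola plus a constant that depends on the duration. We never need to know how fast this constant approaches a linear function.
\item Ratios of partition functions started on the curve $-vk+k^{7/8}$ at time $-k$ are almost decreasing in $k$. Those started on $-vk-k^{7/8}$ are almost increasing, and they are smaller. So the ratios have a finite positive limit. The same inequalities trap this limit between explicit finite-volume quantities, which gives its slope.
\item The limit is monotone in $v$ and changes in law only by a linear function, so it is almost surely continuous at a given $v$. Any solution coming from direction $v$ is squeezed between the limits for nearby slopes.
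\end{enumerate}

Most of the ingredients are known. The martingale argument in Step~1 is that of Comets, Shiga and Yoshida~\cite{CSY} and Liu and Watbled~\cite{LW}. Lemma~\ref{lem:comparison} is a form of the path-crossing comparison used in~\cite{GRSY,JR}. Chaining over dyadic scales is from~\cite{Ne}, and its combination with a curved barrier and the ordering of paths appears in~\cite{BSS,BHS}, where it bounds fluctuations of geodesics. The use of shear invariance with monotonicity in Step~3, the Laplace method in Lemma~\ref{lem:Laplace} and the idea of the overlap argument follow~\cite{BL}. What we contribute is Lemma~\ref{lem:sandwich}, which applies the barrier to the ratios themselves, and the resulting order of the argument. Tightness of path measures, rates in the shape theorem, moment bounds on the velocity and extended probability spaces all become unnecessary.

Sections~\ref{sec:setting}--\ref{sec:polymers} contain the setting and the statements, which cover Theorems~3.1, 3.2 and 4.1--4.4 of~\cite{BL}. We do not reprove the intermediate tail estimates of that paper, and we use none of its results. The 1F1S principle is proved in Sections~\ref{sec:concentration}--\ref{sec:global}, and the thermodynamic limit in Section~\ref{sec:thermo}.

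\section{The setting. Random kicks}\label{sec:setting}

The force is $f(t,x)=\sum_{n\in\Z}F_n'(x)\delta_n(t)$. Thus $F_n'$ is added to the velocity at time $n$, and there is no forcing between integer times.

\subsection{Assumptions on the forcing}
Let $\Omega$ be the space of continuous functions $\omega=F:\Z\times\R\to\R$ such that $F_n(x)=o(|x|)$ as $|x|\to\infty$ for each $n$. Shifts and shears act on $\Omega$ by
\[
(\theta^{n,x}F)_m(y)=F_{m+n}(y+x),\qquad (L^vF)_m(y)=F_m(y+vm),
\]
and we write $\theta^n=\theta^{n,0}$. The probability measure $\Pp$ is invariant under all $\theta^{n,x}$ and satisfies the assumptions of~\cite{BL}:
\begin{enumerate}[({A}1)]
\item the flow $(\theta^{0,x})_{x\in\R}$ is ergodic;
\item the processes $F_n(\cdot)$, $n\in\Z$, are i.i.d.;
\item $F_n\in C^1(\R)$ almost surely;
\item $\lambda:=\E e^{-F_0(0)/(2\visc)}<\infty$;
\item $\E\exp\big(\eta\sup_{[0,1]}|F_0|\big)<\infty$ for some $\eta>0$.
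\end{enumerate}
We use (A1) only for the spatial ergodicity of the solution, and (A3) only to make sense of $f$. By (A2) and stationarity, $\Pp$ is preserved when each $F_n$ is translated by its own deterministic amount. In particular, $L^v$ preserves $\Pp$.

Replacing $F_n(x)$ by $F_n(\sqrt{2\visc}\,x)/(2\visc)$, and rescaling velocity potentials in the same way, preserves the assumptions (with a new $\eta$) and reduces the problem to $\visc=1/2$. We fix this value from now on.

\subsection{The dynamics}
Let $g_s$ be the centered Gaussian density of variance $s$, and $g=g_1$. For integers $m<n$, the partition function from $(m,y)$ to $(n,x)$ is
\begin{equation}\label{eq:Z}
Z^{m,n}(y,x)=\int_{\R^{n-m-1}}\prod_{k=m}^{n-1}g(\gamma_{k+1}-\gamma_k)e^{-F_k(\gamma_k)}\,d\gamma_{m+1}\cdots d\gamma_{n-1},
\end{equation}
where $\gamma_m=y$ and $\gamma_n=x$. It is positive, finite and continuous, and
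\[
Z^{l,n}(y,x)=\int Z^{l,m}(y,z)Z^{m,n}(z,x)\,dz,\qquad l<m<n.
\]

Let $\HH$ be the set of locally Lipschitz functions $W$ with $W(x)\ge -C(1+|x|)$ for some $C$. Let $\HH(v,v)$ consist of those with $W(x)/x\to v$ as $|x|\to\infty$. The corresponding sets of derivatives are $\HH'$ and $\HH'(v,v)$. By the Hopf--Cole transformation, the evolution of potentials and velocities, from just before the kick at time $m$ to just before the kick at time $n$, is given by
\[
\Phi^{m,n}_\omega W(x)=-\ln\int Z^{m,n}(y,x)e^{-W(y)}dy,\qquad \Psi^{m,n}_\omega W'=(\Phi_\omega^{m,n}W)'.
\]
Since $\int g(x-y)e^{C|y|}dy\le C'e^{C|x|}$, the function $\Phi^{m,n}_\omega W$ belongs to $\HH$ whenever $W$ does. It is also smooth.

\section{Main results}\label{sec:main}

A random field $u_\omega(n,x)$ is a \emph{global solution} if, almost surely, $\Psi^{m,n}_\omega u_\omega(m,\cdot)=u_\omega(n,\cdot)$ for all $m<n$. A random element $u_\omega$ of $\HH'$ is \emph{skew-invariant} if $\Psi^{0,n}_\omega u_\omega=u_{\theta^n\omega}$ for all $n\ge1$ on a $\theta^1$-invariant event of full probability. In that case $u_\omega(n,\cdot)=u_{\theta^n\omega}$ is a stationary global solution. Random objects that agree almost surely are identified.

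\begin{theorem}\label{thm:global}
For each $v\in\R$ there is a unique skew-invariant function $u_{v,\omega}$ with values in $\HH'(v,v)$. Moreover, $u_{v,\omega}(n,\cdot)=u_{v,\theta^n\omega}$ is the only global solution with values in $\HH'(v,v)$ whose law at time $n$ does not depend on $n$. The same statements hold for the potential $U_{v,\omega}(x)=\int_0^xu_{v,\omega}$, with $\Phi$ acting on $\HH(v,v)$ modulo additive constants. Both $u_v$ and $U_v$ are measurable with respect to $(F_n)_{n<0}$, and the process $(u_{v,\omega}(x))_{x\in\R}$ is stationary and ergodic.
\end{theorem}

The basin of attraction of $u_v$ is described by the following conditions on $W\in\HH$:
\begin{align}
&v=0,&&\liminf_{|x|\to\infty}W(x)/|x|\ge0;\label{eq:zero}\\
&v>0,&&\lim_{x\to-\infty}W(x)/x=v,\qquad \liminf_{x\to+\infty}W(x)/x>-v;\label{eq:left}\\
&v<0,&&\lim_{x\to+\infty}W(x)/x=v,\qquad \limsup_{x\to-\infty}W(x)/x<-v.\label{eq:right}
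\end{align}

\begin{theorem}\label{thm:pullback}
For each $v\in\R$ there is an event $\Omega_v$ of probability one on which, for every $W\in\HH$ satisfying one of \eqref{eq:zero}--\eqref{eq:right} and every $n$,
\[
\lim_{m\to-\infty}\Psi^{m,n}_\omega W'=u_{v,\omega}(n,\cdot)
\]
uniformly on compact sets.
\end{theorem}

\section{Directed polymers}\label{sec:polymers}

Dividing the integrand in \eqref{eq:Z} by $Z^{m,n}(y,x)$ gives a probability measure $\mu^{m,n}_{y,x}$ on paths from $(m,y)$ to $(n,x)$, the polymer measure. For a probability measure $\nu$ we set $\mu^{m,n}_{\nu,x}=\int\mu^{m,n}_{y,x}\,\nu(dy)$. A law on paths $(\gamma_m)_{m\le n}$ with $\gamma_n=x$ is an \emph{infinite-volume polymer measure} if its projection to each interval $[m,n]$ has this form.

We say that probability measures $\nu_m$, $m\to-\infty$, satisfy the \emph{LLN with slope $v$} if $\nu_m\{y:|y/m-v|>\delta\}\to0$ for every $\delta>0$. We apply the same term to a law on paths if its one-dimensional marginals have this property.

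\begin{theorem}\label{thm:shape}
There is $\alpha_0\in\R$ such that, almost surely, $n^{-1}\ln Z^{0,n}(0,nv)\to\alpha_0-v^2/2$ as $n\to\infty$, for all $v\in\R$.
\end{theorem}

\begin{theorem}\label{thm:thermo}
Let $v\in\R$ and $\omega\in\Omega_v$. The following holds for all space-time points $(n,x)$, $(n_1,x_1)$, $(n_2,x_2)$, with limits taken as $m\to-\infty$.
\begin{enumerate}[1.]
\item If $y_m/m\to v$, then $Z^{m,n_1}(y_m,x_1)/Z^{m,n_2}(y_m,x_2)$ has a limit in $(0,\infty)$ that does not depend on $(y_m)$.
\item Exactly one infinite-volume polymer measure $\mu^n_x(v)$ ending at $(n,x)$ satisfies the LLN with slope $v$. Its finite-dimensional distributions at times before $n$ are absolutely continuous, and $\gamma_m/m\to v$ for $\mu^n_x(v)$-almost every path.
\item If $(\nu_m)$ satisfies the LLN with slope $v$, then the finite-dimensional distributions of $\mu^{m,n}_{\nu_m,x}$ converge in total variation to those of $\mu^n_x(v)$.
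\item The total variation distance between the laws of $\gamma_m$ under $\mu^{n_1}_{x_1}(v)$ and $\mu^{n_2}_{x_2}(v)$ tends to zero.
\end{enumerate}
\end{theorem}

In~\cite{BL} these statements are made for paths running forward in time. The two versions are equivalent. The reflection $F_n\mapsto F_{-n}$ preserves $\Pp$, and it transforms polymer measures into their time reversals. If $\tilde Z$ is the partition function of the reflected potential, then $Z^{n,N}(x,y)=e^{F_N(y)-F_n(x)}\tilde Z^{-N,-n}(y,x)$, and the factor $e^{F_N(y)}$ cancels in ratios.

\section{Concentration of the free energy}\label{sec:concentration}

Let $\ell$ be the linear path from $(m,y)$ to $(n,x)$, and let $Q$ be the law of the Gaussian random walk bridge on $[m,n]$ from $0$ to $0$. Then
\begin{equation}\label{eq:bridge}
\bar Z^{m,n}(y,x):=\frac{Z^{m,n}(y,x)}{g_{n-m}(x-y)}=\int\exp\Big(-\sum_{k=m}^{n-1}F_k(\ell_k+\beta_k)\Big)Q(d\beta).
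\end{equation}
Hence the law of $\bar Z^{m,n}(y,x)$ depends only on $n-m$, and
\begin{equation}\label{eq:shear}
\bar Z^{m,n}_{L^v\omega}(y,x)=\bar Z^{m,n}_\omega(y+vm,x+vn).
\end{equation}
We have $\E\bar Z^{m,n}=\lambda^{n-m}$, and Jensen's inequality in \eqref{eq:bridge} bounds $\ln\bar Z^{m,n}$ from below by an integrable variable. So $a_{n-m}:=\E\ln\bar Z^{m,n}(y,x)$ is finite and $a_k\le k\ln\lambda$. Applying Jensen's inequality to
\[
\bar Z^{0,j+k}(0,0)=\int\bar Z^{0,j}(0,z)\bar Z^{j,j+k}(z,0)\,g_{jk/(j+k)}(z)\,dz
\]
gives
\begin{equation}\label{eq:super}
a_{j+k}\ge a_j+a_k.
\end{equation}
The next theorem is the only estimate on the environment that we need.

\begin{theorem}\label{thm:parabola}
Almost surely, there is $C=C(\omega)$ such that for all integers $m<n$ and all $x,y\in\R$,
\begin{equation}\label{eq:parabola}
\big|\ln\bar Z^{m,n}(y,x)-a_{n-m}\big|\le C\big(|m|+|n|+|y|+|x|\big)^{2/3}.
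\end{equation}
\end{theorem}

We denote this event by $\Omega^*$. It is invariant under shifts and shears. Theorem~\ref{thm:shape} follows at once, because $a_k/k$ converges by \eqref{eq:super} and Fekete's lemma.

\begin{proof}
Write $D=\ln\bar Z^{m,n}(y,x)-a_{n-m}$ and $S=|m|+|n|+|y|+|x|\ge n-m$.

\emph{Step 1: moments.} Let $\bar Z_k$ be the integral \eqref{eq:bridge} with the term $F_k$ omitted, and let $\xi_k=\ln(\bar Z/\bar Z_k)$. Then $e^{\xi_k}=\int e^{-F_k}d\pi_k$, where the probability measure $\pi_k$ on $\R$ depends only on $(F_i)_{i\ne k}$. By independence and Jensen's inequality,
\[
\E e^{\xi_k}=\lambda,\qquad \E e^{-\eta\xi_k}\le\E\int e^{\eta F_k}d\pi_k=\E e^{\eta F_0(0)}<\infty.
\]
So $\|\xi_k\|_p$ is bounded by a constant that depends only on $p$ and $\Pp$. Let $\mathcal G_k=\sigma(F_i:i\le k)$. Since $\bar Z_k$ does not involve $F_k$, the martingale differences of $D$ are
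\[
d_k=\E[\xi_k\,|\,\mathcal G_k]-\E[\xi_k\,|\,\mathcal G_{k-1}],\qquad m\le k<n.
\]
Burkholder's inequality~\cite{Bu}, in the form $\|\sum d_k\|_p^2\le c_p\sum\|d_k\|_p^2$ for $p\ge2$, now gives $\|D\|_p\le C_p\sqrt{n-m}$.

\emph{Step 2: integer points.} With $p=30$ we get $\Pp\{|D|>S^{2/3}\}\le CS^{-5}$. This is summable over $(m,n,y,x)\in\Z^4$ with $m<n$, so the Borel--Cantelli lemma proves \eqref{eq:parabola} for integer $x,y$. In the same way, (A5) gives $|F_m(y)|\le C(\omega)(1+|m|+|y|)^{2/3}$ for all $m\in\Z$ and $y\in\R$.

\emph{Step 3: real points.} If $f(t)+t^2/2$ is convex, then
\begin{equation}\label{eq:three}
\sup_{[j,j+1]}|f|\le 3M+1,\qquad M=\max\{|f(j-1)|,|f(j)|,|f(j+1)|\}.
\end{equation}
Indeed, on $[0,1]$ the convex function $f(j+s)+s^2/2$ lies below its chord over $[0,1]$ and above the extension of its chord over $[-1,0]$.

By \eqref{eq:Z}, the function $x\mapsto e^{x^2/2}Z^{m,n}(y,x)$ is a mixture of exponentials $e^{xz}$, so it is log-convex. The same is true of $y\mapsto e^{y^2/2+F_m(y)}Z^{m,n}(y,x)$. Also, $-\ln g_{n-m}(x-y)$ is convex. Therefore \eqref{eq:three} applies to $D+F_m(y)$ in each variable separately. Using it first in $x$ and then in $y$ extends the bound of Step~2 to all real $x,y$.
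\end{proof}

\section{Monotonicity}\label{sec:monotonicity}

The results of this section hold for every $\omega$. The first is the classical total positivity property; see~\cite{Ka}.

\begin{lemma}\label{lem:TP}
If $y_1\le y_2$ and $x_1\le x_2$, then $\det[Z^{m,n}(y_i,x_j)]_{i,j=1}^2\ge0$. Equivalently, $Z^{m,n}(y,x_2)/Z^{m,n}(y,x_1)$ is nondecreasing in $y$.
\end{lemma}

\begin{proof}
The one-step kernel is $e^{xy}$ times a positive function of $x$ and a positive function of $y$, so the claim holds for $n-m=1$. It propagates under composition of kernels $A$ and $B$, because
\[
\det\Big[\int A(y_i,z)B(z,x_j)dz\Big]=\iint_{z_1<z_2}\det[A(y_i,z_l)]\det[B(z_l,x_j)]\,dz_1dz_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $\nu$ be a nonzero measure such that $\varphi(x)=\int Z^{m,n}(y,x)\nu(dy)$ is finite, and let $\rho_x(dy)=Z^{m,n}(y,x)\nu(dy)/\varphi(x)$. For $x\le x'$ and $b\in\R$,
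\[
\rho_x\big([b,\infty)\big)\,\frac{Z^{m,n}(b,x')}{Z^{m,n}(b,x)}\le\frac{\varphi(x')}{\varphi(x)}\le\frac1{\rho_{x'}\big((-\infty,b]\big)}\,\frac{Z^{m,n}(b,x')}{Z^{m,n}(b,x)}.
\]
\end{lemma}

\begin{proof}
The function $r(y)=Z^{m,n}(y,x')/Z^{m,n}(y,x)$ is positive and nondecreasing. Hence
\[
\frac{\varphi(x')}{\varphi(x)}=\int r\,d\rho_x\ge r(b)\rho_x([b,\infty)),\qquad
\frac{\varphi(x)}{\varphi(x')}=\int \frac{d\rho_{x'}}{r}\ge\frac{\rho_{x'}((-\infty,b])}{r(b)}.\qedhere
\]
\end{proof}

\section{Straightness and barriers}\label{sec:barriers}

In this section we construct the potential $U_v$. We fix $\omega\in\Omega^*$ and $v\in\R$, and let constants depend on both. The two barriers are
\[
b_k^\pm=b^\pm_k(v)=-vk\pm k^{7/8},\qquad k\ge1.
\]
A polymer started on one of them is unlikely to be outside that barrier one scale later.

\begin{lemma}\label{lem:barrier}
There is $k_0\ge3$ such that for $k\ge k_0$, $2k\le K\le4k$ and $|x|\le k^{3/4}$,
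\[
\mu^{-K,0}_{b_K^+,x}\{\gamma_{-k}>b_k^+\}\le k^{-2},\qquad \mu^{-K,0}_{b_K^-,x}\{\gamma_{-k}<b_k^-\}\le k^{-2}.
\]
\end{lemma}

\begin{proof}
Let $y=b_K^\pm$. The line from $(-K,y)$ to $(0,x)$ passes through $z_0=x+(y-x)k/K$ at time $-k$. For large $k$,
\[
\pm(b_k^\pm-z_0)\ge(1-2^{-1/8})k^{7/8}-k^{3/4}\ge k^{7/8}/20.
\]
Put $s=k(K-k)/K\in[k/2,k]$. By \eqref{eq:parabola} and \eqref{eq:super}, the density of $\gamma_{-k}$ at $z=z_0+t$ is
\[
g_s(t)\,\frac{\bar Z^{-K,-k}(y,z)\,\bar Z^{-k,0}(z,x)}{\bar Z^{-K,0}(y,x)}\le\exp\Big(-\frac{t^2}{2k}+C(k+|t|)^{2/3}\Big).
\]
Since $2\cdot\frac78-1>\frac23$, the right-hand side is at most $e^{-t^2/(4k)}$ for $|t|\ge k^{7/8}/20$ and large $k$. The integral of this bound over such $t$ is eventually less than $k^{-2}$.
\end{proof}

For $x\le x'$, define
\[
R_k^\pm=R_k^\pm(x,x')=\ln\frac{Z^{-k,0}(b_k^\pm,x')}{Z^{-k,0}(b_k^\pm,x)}.
\]

\begin{lemma}\label{lem:sandwich}
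If $k\ge k_0$, $K\ge2k$ and $-k^{3/4}\le x\le x'\le k^{3/4}$, then
\begin{equation}\label{eq:sandwich}
R_k^--\frac1k\le R_K^-\le R_K^+\le R_k^++\frac1k.
\end{equation}
\end{lemma}

\begin{proof}
The middle inequality is Lemma~\ref{lem:TP}. Suppose first that $K\le4k$. Apply Lemma~\ref{lem:comparison} on the time interval $[-k,0]$ with $b=b_k^\pm$ and $\nu(dz)=Z^{-K,-k}(b_K^\pm,z)\,dz$. Then $\varphi=Z^{-K,0}(b_K^\pm,\cdot)$, and $\rho_x$ is the law of $\gamma_{-k}$ under $\mu^{-K,0}_{b_K^\pm,x}$. By Lemma~\ref{lem:barrier}, the outer inequalities hold with error $-\ln(1-k^{-2})\le2k^{-2}$.

For general $K$, apply this along $k,2k,\dots,2^Jk,K$, where $2\le K/(2^Jk)<4$. The errors add up to at most $\frac83k^{-2}\le1/k$.
\end{proof}

\begin{lemma}\label{lem:U}
For every $x\in\R$ the limit
\[
U_v(x)=U_{v,\omega}(x)=-\lim_{k\to\infty}\ln\frac{Z^{-k,0}(b_k^+,x)}{Z^{-k,0}(b_k^+,0)}
\]
exists and is finite. The function $x^2/2-U_v(x)$ is convex, and
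\begin{equation}\label{eq:slope}
U_v(x)=vx+O(|x|^{8/9}),\qquad |x|\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, the sequence $R_K^+$ is bounded. Letting $K\to\infty$ and then $k\to\infty$ gives $\limsup R_K^+\le\liminf R_k^+$, so it converges. Taking one of the two points to be $0$ proves that $U_v$ exists, and convexity passes to the limit.

Now let $|x|$ be large and $k=\lceil|x|^{4/3}\rceil$. By \eqref{eq:sandwich}, $U_v(x)$ lies, up to an error $1/k$, between the two numbers
\[
-\ln\frac{Z^{-k,0}(b_k^\pm,x)}{Z^{-k,0}(b_k^\pm,0)}=\frac{x^2}{2k}-\frac{xb_k^\pm}{k}+O(k^{2/3})=vx+O(|x|^{8/9}),
\]
where we used \eqref{eq:parabola}.
\end{proof}

On $\Omega^*$ we have now defined $U_v$ for all $v$ simultaneously.

\begin{lemma}\label{lem:continuity}
For each $v\in\R$, almost surely, $\lim_{w\to v}U_w(x)=U_v(x)$ for all $x\in\Q$.
\end{lemma}

\begin{proof}
Fix $x$. By Lemma~\ref{lem:TP}, $U_w(x)$ is monotone in $w$, so the one-sided limits $U_{v\pm}(x)$ exist. By \eqref{eq:shear}, $U_{w,\omega}(x)=U_{0,L^w\omega}(x)+wx$, so $U_w(x)$ has the law of $U_0(x)+wx$. Hence each of $U_{v\pm}(x)$ has the same law as $U_v(x)$. Two ordered random variables with the same law are almost surely equal.
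\end{proof}

We define $\Omega_v$ as the set of $\omega\in\Omega^*$ such that the conclusion of Lemma~\ref{lem:continuity} holds at $\theta^n\omega$ for all $n\in\Z$. It is $\theta^1$-invariant and has probability one.

\section{Limits of partition function ratios}\label{sec:ratios}

Consider times $m_j\to-\infty$ and nonzero measures $\nu_j$ such that
\[
\varphi_j(n,x)=\int Z^{m_j,n}(y,x)\nu_j(dy)
\]
is finite for all $n>m_j$ and $x\in\R$. We call the sequence \emph{$v$-directed} if, for every $(n,x)$, the probability measures
\[
\rho^j_{n,x}(dy)=Z^{m_j,n}(y,x)\nu_j(dy)/\varphi_j(n,x)
\]
satisfy $\rho^j_{n,x}\{y:|y/m_j-v|>\delta\}\to0$ for all $\delta>0$. Point masses $\nu_j=\delta_{y_j}$ with $y_j/m_j\to v$ are the simplest example.

\begin{theorem}\label{thm:ratios}
Let $\omega\in\Omega_v$. There is a positive function $V(n,x)$, smooth in $x$, such that
\begin{equation}\label{eq:V}
V(n,x)=\int Z^{m,n}(y,x)V(m,y)\,dy\quad(m<n),\qquad \frac{V(n,x)}{V(n,0)}=e^{-U_{v,\theta^n\omega}(x)}.
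\end{equation}
For every $v$-directed sequence and every $n$, the functions $\varphi_j(n,\cdot)/\varphi_j(0,0)$ converge to $V(n,\cdot)$ locally uniformly, together with their derivatives.
\end{theorem}

\begin{proof}
Take a $v$-directed sequence, and put $\psi_j^n=\varphi_j(n,\cdot)/\varphi_j(n,0)$ and $\psi^n=e^{-U_{v,\theta^n\omega}}$.

\emph{Step 1: $\psi_j^n\to\psi^n$ locally uniformly.} A time shift preserves directedness, so we may assume $n=0$. Let $k=-m_j$ and $\delta>0$. For every $x$, the $\rho^j_{0,x}$-measure of the interval $[b_k^+(v+\delta),b_k^+(v-\delta)]$ tends to one. We apply Lemma~\ref{lem:comparison} to the pair of points $\{0,x\}$, taking for $b$ the left endpoint in the lower bound and the right endpoint in the upper bound. It shows that all limit points of $-\ln\psi_j^0(x)$ lie between $U_{v-\delta}(x)$ and $U_{v+\delta}(x)$. Letting $\delta\to0$, we obtain $\psi_j^0\to\psi^0$ on $\Q$.

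The functions $x^2/2+\ln\psi_j^0(x)$ are convex. Finite convex functions on $\R$ that converge on a dense set converge locally uniformly \cite[Theorem~10.8]{Ro}. Since $\psi^0$ is continuous, the claim follows.

\emph{Step 2: one time step.} Fix $n$, let $j$ be large, and set
\[
q_j=g\,e^{-F_n}\psi_j^n,\qquad q=g\,e^{-F_n}\psi^n,\qquad c_j=\int q_j.
\]
Because $g(x-y)=e^{xy-x^2/2}g(y)$, we have
\begin{equation}\label{eq:Laplace-transform}
\int e^{xy-x^2/2}q_j(y)\,dy=\frac{\varphi_j(n+1,x)}{\varphi_j(n,0)}=c_j\psi_j^{n+1}(x).
\end{equation}
By Step~1 at time $n+1$, each exponential moment of the probability densities $q_j/c_j$ is bounded in $j$. In particular, $c_j\le2\int_{-L}^Lq_j$ for some $L$ independent of $j$. By Step~1 at time $n$, $q_j\to q$ locally uniformly, so $(c_j)$ is bounded. Thus every exponential moment of $q_j$ is bounded in $j$, and consequently
\begin{equation}\label{eq:L1}
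\int e^{L|y|}|q_j(y)-q(y)|\,dy\to0\qquad\text{for every }L>0.
\end{equation}
So \eqref{eq:Laplace-transform} converges locally uniformly, with its $x$-derivatives, to $\int Z^{n,n+1}(y,x)\psi^n(y)\,dy$. At $x=0$ this says that $\varphi_j(n+1,0)/\varphi_j(n,0)\to\int q\in(0,\infty)$. None of these limits depends on the sequence. Multiplying them over consecutive times gives the limit $V$ and the identities \eqref{eq:V}.
\end{proof}

The convergence also holds between kicks, at times $n+t$ with $0<t<1$. This follows from \eqref{eq:L1}, since $g_t(x-y)$ and its $x$-derivative are $O(g(y))$, locally uniformly in $x$.

\section{Global solutions: existence, uniqueness and pullback attraction}\label{sec:global}

It remains to check that the relevant initial conditions are $v$-directed. One criterion serves for both main theorems.

\begin{lemma}\label{lem:Laplace}
Let $\omega\in\Omega^*$. Let $h$ be linear on each of $(-\infty,0]$ and $[0,\infty)$, with $h(0)=0$, and suppose that $H(s)=h(s)+s^2/2$ attains its minimum only at $s=-v$. Let $k_j\to\infty$ and $W_j\in\HH$. Assume that for each $\eps>0$ and all large $j$,
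\begin{equation}\label{eq:W}
\begin{aligned}
W_j(y)&\ge h(y)-\eps(k_j+|y|)&&\text{for all }y\in\R,\\
W_j(y)&\le h(y)+\eps k_j&&\text{for }|y+vk_j|\le1.
\end{aligned}
\end{equation}
Then the measures $e^{-W_j(y)}dy$, placed at times $-k_j$, form a $v$-directed sequence.
\end{lemma}

We first derive the theorems from this lemma. For $\omega\in\Omega_v$, set $u_{v,\omega}=U_{v,\omega}'$ and $u_{v,\omega}(n,\cdot)=u_{v,\theta^n\omega}=-\partial_x\ln V(n,\cdot)$. Under the hypotheses of the lemma, Theorem~\ref{thm:ratios} gives
\begin{equation}\label{eq:attraction}
\Psi^{-k_j,n}_\omega W_j'=-\partial_x\ln\varphi_j(n,\cdot)\to u_{v,\omega}(n,\cdot)\quad\text{locally uniformly.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pullback}]
Take $k_j=j$ and $W_j=W$. Under \eqref{eq:zero}, take $h=0$. Under \eqref{eq:left}, choose $v'\in[0,v)$ with $\liminf_{y\to+\infty}W(y)/y\ge-v'$, and let $h(y)=vy$ for $y\le0$ and $h(y)=-v'y$ for $y\ge0$. The minima of $H$ on the two half-lines are then $-v^2/2$ and $-v'^2/2$, so $-v$ is the only minimizer. Case \eqref{eq:right} is the mirror image. In each case \eqref{eq:W} holds, and \eqref{eq:attraction} is the claim.
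\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By \eqref{eq:slope}, $u_{v,\omega}\in\HH'(v,v)$, and by \eqref{eq:V} it is skew-invariant. Define
\[
\chi(\omega)=\limsup_{k\to\infty}\Big(-\partial_x\ln Z^{-k,0}_\omega(-vk,x)\big|_{x=0}\Big),
\]
which is a function of $(F_n)_{n<0}$. Theorem~\ref{thm:ratios}, applied to the point masses at $z-vk$, shows that $u_{v,\omega}(z)=\chi(\theta^{0,z}\omega)$ for all $z\in\R$ and $\omega\in\Omega_v$. This proves the measurability claim. Together with (A1), it also proves spatial stationarity and ergodicity.

For uniqueness, let $\tilde u$ be a global solution in $\HH'(v,v)$ whose law at time $m$ does not depend on $m$. Put $\tilde W_m(y)=\int_0^y\tilde u(m,\cdot)$. For $\eps>0$, the random variable
\[
X_m(\eps)=\sup_{y\in\R}\big(|\tilde W_m(y)-vy|-\eps|y|\big)
\]
is almost surely finite, and its law does not depend on $m$. So we can choose $k_j\uparrow\infty$ with $\Pp\{X_{-k_j}(1/j)>k_j/j\}\le2^{-j}$. By the Borel--Cantelli lemma, $W_j=\tilde W_{-k_j}$ almost surely satisfies \eqref{eq:W} with $h(y)=vy$. The left-hand side of \eqref{eq:attraction} equals $\tilde u(n,\cdot)$ for all large $j$, so $\tilde u=u_v$ almost surely. In particular, the skew-invariant function is unique.

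The statements on potentials follow, since differentiation identifies potentials modulo constants with velocities and carries $\Phi$ to $\Psi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Laplace}]
Fix $(n,x)$, and write $k=k_j$ and $y=sk$. By \eqref{eq:parabola},
\[
\ln Z^{-k,n}(y,x)=A_k-ks^2/2+o(k)(1+s^2),
\]
where $A_k=a_{k+n}+\ln g_{k+n}(0)$ and $o(k)$ is uniform in $s$. By \eqref{eq:W}, the logarithm of $e^{-W_j(y)}Z^{-k,n}(y,x)$ is therefore at most $A_k-kH(s)+o(k)(1+s^2)$ for all $y$. It is at least $A_k-kH(-v)-o(k)$ for $|y+vk|\le1$.

Given $\delta>0$, there is $c>0$ such that $H(s)-H(-v)\ge c(1+s^2)$ whenever $|s+v|\ge\delta$. Hence, for large $j$,
\[
\rho^j_{n,x}\{y:|y/k+v|\ge\delta\}\le e^{o(k)}\int e^{-ck(1+s^2)/2}\,k\,ds\to0.\qedhere
\]
\end{proof}

\section{Thermodynamic limit and overlap}\label{sec:thermo}

\begin{proof}[Proof of Theorem~\ref{thm:thermo}]
Part~1 is Theorem~\ref{thm:ratios} for point masses. The limit is $V(n_1,x_1)/V(n_2,x_2)$.

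Define $\mu=\mu^n_x(v)$ by requiring that, for each $l<n$, the vector $(\gamma_l,\dots,\gamma_{n-1})$ have density
\begin{equation}\label{eq:density}
\frac{V(l,\gamma_l)}{V(n,x)}\prod_{i=l}^{n-1}Z^{i,i+1}(\gamma_i,\gamma_{i+1}),\qquad\gamma_n=x.
\end{equation}
By \eqref{eq:V}, these are consistent probability densities. Given $\gamma_l$, the conditional law is $\mu^{l,n}_{\gamma_l,x}$, so $\mu$ is an infinite-volume polymer measure.

Under $\mu^{m,n}_{y,x}$, the same vector has density \eqref{eq:density} with the first factor replaced by $Z^{m,l}(y,\gamma_l)/Z^{m,n}(y,x)$. If $y=y_m$ and $y_m/m\to v$, these densities converge pointwise by Part~1, hence in total variation by Scheff\'e's lemma. As this holds for every such sequence, the convergence is uniform over $|y/m-v|\le\delta_m$ whenever $\delta_m\to0$. If $(\nu_m)$ satisfies the LLN, we can choose $\delta_m\to0$ so that these intervals have $\nu_m$-measure tending to one. This proves Part~3. Uniqueness in Part~2 follows by taking $\nu_m$ to be the marginals of any competing measure.

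To find the slope of paths under $\mu$, we may assume $n=0$. Under $\mu^{-K,0}_{y,x}$, the density of $\gamma_{-k}$ is proportional to $Z^{-K,-k}(y,z)Z^{-k,0}(z,x)$. By Lemma~\ref{lem:TP}, it increases with $y$ in likelihood ratio order, hence stochastically. Let $k$ be large and $k_i=2^ik$. A path started at $(-k_J,b^+_{k_J})$ with $\gamma_{-k}>b_k^+$ must have
\[
\gamma_{-k_{i+1}}\le b^+_{k_{i+1}}\quad\text{and}\quad\gamma_{-k_i}>b^+_{k_i}
\]
for some $0\le i<J$. Conditioning on $\gamma_{-k_{i+1}}$ and using this monotonicity and Lemma~\ref{lem:barrier}, we bound the polymer probability of the displayed event by $k_i^{-2}$. Summing over $i$ and letting $J\to\infty$ gives $\mu\{\gamma_{-k}>b_k^+\}\le2k^{-2}$. The lower barrier is treated in the same way. By the Borel--Cantelli lemma, $\mu$-almost every path satisfies $|\gamma_{-k}+vk|\le k^{7/8}$ for all large $k$. This completes Part~2.

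For Part~4, the density of $\gamma_m$ under $\mu^{n_i}_{x_i}(v)$ is
\[
f_i^m(y)=V(m,y)Z^{m,n_i}(y,x_i)/V(n_i,x_i).
\]
The total variation distance equals the expectation of $\big(1-f_2^m(\gamma_m)/f_1^m(\gamma_m)\big)_+$ under $\mu^{n_1}_{x_1}(v)$. By Parts~1 and~2, the ratio tends to $1$ along almost every path, and bounded convergence finishes the proof.
\end{proof}

\begin{remark}
A monotone function has at most countably many discontinuities. Hence every $\omega\in\Omega^*$ belongs to $\Omega_v$ for all $v$ outside a countable set depending on $\omega$, and the conclusions of Theorems~\ref{thm:pullback} and~\ref{thm:thermo} hold simultaneously for all these $v$. For the KPZ equation, a statement of this kind is proved in~\cite{JRS}.
\end{remark}

\end{document}
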